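\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\KFT}{\mathsf{K4.3}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\coNP}{\textup{\textsc{coNP}}}
\newcommand{\NP}{\textup{\textsc{NP}}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\fF}{\mathsf F}
\newcommand{\fP}{\mathsf P}
\newcommand{\fX}{\mathsf X}
\newcommand{\E}{\mathsf E}
\newcommand{\Dx}{\Diamond_{\mathsf X}}
\newcommand{\Rx}{R_{\mathsf X}}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Split}{\textsc{Split}}

\title[Craig interpolants in logics with linear frames]{Deciding and Constructing Craig Interpolants in Modal and Temporal Logics with Linear Frames}
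\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurucz, Wolter and Zakharyaschev proved that the existence of Craig interpolants is \coNP-complete for every consistent finitely axiomatisable modal logic containing $\KFT$. They conjectured that the same holds for the extensions of $\Lin$, the Priorean temporal logic of linear time. We prove this conjecture. Our argument covers both languages and also produces the interpolants: whenever one exists, we compute in exponential time an interpolant of linear modal depth. Exponential size is unavoidable in every non-tabular logic of either family. Finally, finite axiomatisability cannot be traded for low complexity: each of $\KFT$, $\Lin$ and $\GL$ has a \coNP-complete extension with the finite model property for which interpolant existence is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

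A \emph{Craig interpolant} for formulas $\varphi_1$ and $\varphi_2$ in a logic $L$ is a formula $\iota$ such that $\varphi_1\to\iota$ and $\iota\to\varphi_2$ belong to $L$ and every variable of $\iota$ occurs in both $\varphi_i$. Over linear frames, a valid implication may have no interpolant. This happens in all logics above $\KFT$ with frames of unbounded depth, and in the standard temporal logics with future and past operators~\cite{GM,W97}. The \emph{interpolant existence problem} (IEP) for $L$ asks whether two given formulas have an interpolant in $L$. For some logics it is much harder than validity~\cite{JW}.

Kurucz, Wolter and Zakharyaschev~\cite{KWZ} showed that the IEP is in \coNP{} for all finitely axiomatisable logics above $\KFT$, and for five particular temporal logics. They conjectured that it is \coNP-complete for every consistent finitely axiomatisable Priorean temporal logic, that is, normal extension of $\Lin$. Their proof gives no bound on the size of interpolants, and they asked for such bounds and for an algorithm computing interpolants (question Q4 of~\cite{KWZ}). They also asked whether some decidable logic above $\GL$, $\mathsf{K4}$ or $\mathsf K$ has an undecidable IEP (question Q1).

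In this article, we prove the conjecture and answer both questions. Let $n$ be the size of $\varphi_1$ and $\varphi_2$.
\begin{itemize}
\item[--] The IEP is \coNP-complete for every consistent finitely axiomatisable extension of $\Lin$ (Theorem~\ref{t:conp}). The same proof gives the theorem of~\cite{KWZ} for $\KFT$.
\item[--] In every finitely axiomatisable extension of $\KFT$ or $\Lin$, formulas that have an interpolant have one of modal depth $\mathcal O(n)$ and length $2^{\mathcal O(n^2\log n)}$, computable in polynomial space (Theorem~\ref{t:construct}). In every non-tabular extension, interpolants may need $2^{\Omega(n)}$ distinct subformulas (Theorem~\ref{t:lower}).
\item[--] Each of $\KFT$, $\Lin$ and $\GL$ has a \coNP-complete extension with an undecidable IEP (Theorem~\ref{t:undec}). So finite axiomatisability cannot be replaced by decidability in the two upper bounds.
\end{itemize}

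The method of~\cite{KWZ} is to simplify a pair of bisimilar models. We start instead from an \emph{arbitrary} pair of models, one satisfying $\varphi_1$ and one refuting $\varphi_2$, and try to tell them apart. A polynomial-time procedure cuts both into intervals defined by formulas in the shared signature. It refines only those intervals that contain one of the linearly many points on which the truth of the $\varphi_i$ depends, and it stops if it meets a formula on which the models disagree. If it meets none, the models can be rebuilt, within the class of frames for $L$, so as to agree up to any prescribed modal depth. Thus, either some run of the procedure certifies that there is no interpolant, or its runs can be assembled into one.

After a discussion of related work, \S\ref{s:prelim} fixes the terminology. \S\ref{s:warm} develops tools for modifying models and frames and, as a first application, proves the lower bound. \S\ref{s:main} proves the two upper bounds, and \S\ref{s:undec} the undecidability result.

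\subsection{Related work}
We use the theorem of Litak and Wolter~\cite{LW} that validity is in \coNP{} for the finitely axiomatisable logics considered here. Selecting maximal points goes back to Fine~\cite{Fine}, and Lemma~\ref{l:replace} is a variant of the argument with `parent' functions in~\cite{KWZ}. Tadpole frames and periodic chains of reflexive and irreflexive points appear in Wolter's analysis of the extensions of $\Lin$~\cite{W96}; see also~\cite{LW,KWZ}.

Over finite words, the temporal language is closely tied to two-variable first-order logic~\cite{EVW}. Cutting a word at first and last occurrences of letters, with an induction on the alphabet, is a standard technique there~\cite{TW,WI}, and Lemma~\ref{l:core} is a form of the familiar pumping property of that logic. Separability of regular languages in it was decided by Place, van Rooijen and Zeitoun~\cite{PRZ}. In our setting the alphabet is exponentially large, the frames are arbitrary linear general frames, and every modification has to preserve an arbitrary axiom. The conversion of a procedure that distinguishes two inputs into a formula is due to Karchmer and Wigderson~\cite{KW}.

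Ten Cate, Kuijer and Wolter~\cite{CKW} proved exponential lower bounds on interpolants for many non-tabular modal logics, including those that contain or are contained in $\mathsf{S4}$ or $\GL$. Theorem~\ref{t:lower} carries their result over to all non-tabular extensions of $\KFT$ and $\Lin$. Jung, Ko\l odziejski and Wolter~\cite{JKW} construct interpolants in fourfold exponential time for hybrid logics, another family without the interpolation property. A decidable fragment of first-order logic with an undecidable IEP was found in~\cite{WZ}.

\section{Preliminaries}\label{s:prelim}

For standard notions of modal logic, see~\cite{CZ}.

\subsection{Linear logics and their frames}
We treat two languages at once. Formulas are built from variables and $\top$ using $\neg$, $\land$ and operators $\Dx$, $\fX\in D$. Here $D=\{\fF\}$ in the \emph{modal case} and $D=\{\fF,\fP\}$ in the \emph{temporal case}. In the modal case, everything said about $\fP$ is to be ignored. We write $\Diamond$ for $\Diamond_\fF$ and $\Box$ for its dual, and set
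\[
\Dx^+\chi=\chi\lor\Dx\chi,\qquad \E\chi=\chi\lor\textstyle\bigvee_{\fX\in D}\Dx\chi .
\]
The sets of variables and subformulas of $\varphi$ are $\sig(\varphi)$ and $\sub(\varphi)$, and $|\varphi|=|\sub(\varphi)|$. The \emph{length} of $\varphi$ is its number of symbols. For a finite set $\sigma$ of variables, a \emph{$\sigma$-formula} has all its variables in $\sigma$. A \emph{$\sigma$-letter} is a conjunction containing exactly one of $p$, $\neg p$ for each $p\in\sigma$. So every point of a model has a unique $\sigma$-letter.

A relation $R$ is \emph{linear} if it is transitive and any two distinct points are $R$-comparable. We say that $u$ \emph{sees} $v$ if $uRv$. Put $R_\fF=R$ and $R_\fP=R^{-1}$, and let $\Rx^+$ be the reflexive closure of $\Rx$. The logic $B$ of all linear relations is $\KFT$ in the modal case and $\Lin$ in the temporal case. A \emph{linear logic} is a normal extension of $B$. The finitely axiomatisable ones have the form $B\oplus\alpha$, for a single formula $\alpha$.

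A point $w\in U$ is \emph{$\fX$-last} in a set $U$ if $u\Rx^+w$ for all $u\in U$. All such points lie in one cluster. Until \S\ref{s:undec}, a \emph{frame} is a triple $(W,R,\mathcal P)$, where $R$ is linear and $\mathcal P$ is a Boolean algebra of \emph{internal} subsets of $W$ that is closed under the $\Dx$ and satisfies

\smallskip\noindent
\textbf{(last)} every non-empty internal set has an $\fX$-last point, for each $\fX\in D$.

\smallskip\noindent
In a \emph{model}, variables are interpreted by internal sets. If $w$ is an $\fX$-last $\psi$-point of a model, then
\begin{equation}\label{e:last}
u\models\Dx\psi\ \text{ iff }\ u\Rx w,\qquad\qquad u\models\Dx^+\psi\ \text{ iff }\ u\Rx^+w .
\end{equation}
In a \emph{pointed model} $\M,x$, we require in the modal case that $xR^+y$ for all $y$. Thus, in both cases, $\E\chi$ is true at $x$ iff $\chi$ is true somewhere in $\M$.

\begin{lemma}\label{l:complete}
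A formula is consistent with a linear logic $L$ iff it is true in a pointed model based on a frame for $L$.
\end{lemma}
\begin{proof}
Only $(\Rightarrow)$ needs a proof. Take a point of the canonical model of $L$ containing the formula, and the submodel generated by it, with the definable sets as internal ones. Its frame validates $L$ and its relation is linear. Let $U\neq\emptyset$ be internal. The sets $\{v\in U\mid u\Rx^+v\}$, for $u\in U$, are non-empty, closed in the Stone topology, and form a chain. By compactness they have a common point, which is $\fX$-last in $U$.
\end{proof}

\begin{theorem}[Litak and Wolter~\cite{LW}]\label{t:LW}
For every finitely axiomatisable linear logic $L$, the set of $L$-consistent formulas is in \NP.
\end{theorem}

For the modal case, see also~\cite{KWZ}. The theorem remains true for formulas given as directed acyclic graphs (dags): introduce a variable for each subformula and put the defining equivalences under $\neg\E\neg$.

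\subsection{Intervals and ordered sums}
An \emph{interval} is a set $I$ such that $uRvRw$ and $u,w\in I$ imply $v\in I$. Intervals are unions of clusters. The \emph{ordered sum} $\fr F\lhd\fr G$ is the disjoint union in which all points of $\fr F$ see all points of $\fr G$. Its internal sets are the unions of an internal set of $\fr F$ and one of $\fr G$. Sums of models are defined likewise, and empty summands are allowed. A frame partitioned into finitely many internal intervals is the ordered sum of its restrictions to them.

We write $\fr F^k$ for the sum of $k$ copies of $\fr F$, and $\bullet$ and $\circ$ for the irreflexive and the reflexive one-point frame. The \emph{tadpole} $\fr T$ is a reflexive point followed by an infinite descending chain of irreflexive points:
\[
\circ\ \ \cdots\to\bullet\to\bullet\to\bullet .
\]
Its internal sets are the finite sets of irreflexive points and their complements. Its mirror image is denoted by $\fr T^-$. A non-empty frame is \emph{$\fX$-open} if its $\fX$-last points are reflexive.

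\subsection{Agreement up to a given depth}
Fix $\sigma$. A \emph{$d$-link} between models $\N_1$ and $\N_2$ is a sequence $Z_0,\dots,Z_d$ of relations between their points such that:
\begin{itemize}
\item[--] each $Z_k$ is total on both sides and relates only points with the same $\sigma$-letter;
\item[--] if $y_1Z_{k+1}y_2$ and $y_1\Rx z_1$, with $\fX\in D$, then $y_2\Rx z_2$ and $z_1Z_kz_2$ for some $z_2$; and likewise with the models exchanged.
\end{itemize}
Points related by $Z_d$ agree on all $\sigma$-formulas of modal depth at most $d$. The union of $d$-links between the corresponding summands of two ordered sums is a $d$-link, since a move into another summand can be answered by totality.

Given a set $\Delta$ of $\sigma$-letters, call a point $y$ \emph{$(\fX,k)$-rich} if every word in $\Delta^k$ is spelled by the letters of $y_1,\dots,y_k$ for some path $y\Rx y_1\Rx\dots\Rx y_k$. Call $y$ \emph{$k$-rich} if this holds for all $\fX\in D$.

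\begin{lemma}\label{l:core}
Let $\N_i=\fr U^-\lhd\fr K_i\lhd\fr U^+$, $i=1,2$, where the possibly empty $\fr U^-$ and $\fr U^+$ are the same in both models as far as $\sigma$ is concerned. Suppose all $\sigma$-letters of the $\N_i$ lie in $\Delta$, each letter of $\Delta$ occurs in both $\fr K_i$, and all points of $\fr K_i$ are $d$-rich in $\N_i$. Then there is a $d$-link in which $Z_d$ relates any points of $\fr K_1$ and $\fr K_2$ with the same $\sigma$-letter.
\end{lemma}
\begin{proof}
Let $Z_k$ consist of the identity on $\fr U^-$ and $\fr U^+$ and all pairs of $k$-rich points with the same $\sigma$-letter. It is total on both sides. Suppose $y_1Z_{k+1}y_2$ and $y_1Rz_1$; the other cases are symmetric.

First, let $y_1=y_2$ lie in $\fr U^-$ or $\fr U^+$. If $z_1$ is not in $\fr K_1$, take $z_2=z_1$. Otherwise $y_2$ is in $\fr U^-$, and any point of $\fr K_2$ with the letter of $z_1$ will do.

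Now let $y_1$ and $y_2$ be $(k+1)$-rich. By transitivity, $(\fF,k)$-richness passes to $R$-predecessors and $(\fP,k)$-richness to $R$-successors. Suppose $z_1$ is $(\fF,k)$-rich, and so $k$-rich, and let $a$ be its letter. For each word in $a\Delta^k$, choose an $R$-path from $y_2$ spelling it. An earliest one among the first points of these paths is a $k$-rich successor $z_2$ of $y_2$ with letter $a$. If $z_1$ is not $(\fF,k)$-rich, then it lies in $\fr U^+$ and is not $(\fF,k)$-rich in $\N_2$ either. So $z_1R^+y_2$ fails in $\N_2$. Hence $y_2Rz_1$, and we take $z_2=z_1$.
\end{proof}

\section{Modifying models and frames: warming up}\label{s:warm}

All our modifications rest on one lemma.

\begin{lemma}\label{l:replace}
Let $\N$ be obtained from a model $\M$ by putting possibly empty models $\N_j$ in place of finitely many pairwise disjoint intervals $Q_j$. Let $h\colon\N\to\M$ preserve $\sig(\varphi)$-letters, map each $\N_j$ into $Q_j$ and fix all other points. Suppose that, whenever $\Dx\psi\in\sub(\varphi)$ and $Q_j$ contains an $\fX$-last $\psi$-point of $\M$,
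\begin{itemize}
\item[$(i)$] $\Dx\psi$ is true throughout $Q_j$, and
\item[$(ii)$] there is $v$ in $\N_j$ such that $\M,h(v)\models\psi$ and $y\Rx v$ for all $y$ in $\N_j$.
\end{itemize}
Then $\N,y\models\chi$ iff $\M,h(y)\models\chi$, for all $\chi\in\sub(\varphi)$ and all $y$ in $\N$.
\end{lemma}
\begin{proof}
We use induction on $\chi$, the only non-trivial case being $\chi=\Dx\psi$. If $\psi$ is true nowhere in $\M$, both sides are false. Otherwise, let $w$ be an $\fX$-last $\psi$-point of $\M$. Take $v$ from $(ii)$ if $w$ lies in some $Q_j$, and $v=w$ if not. Then $\N,v\models\psi$ by the induction hypothesis and, for all $y$ in $\N$,
\[
y\Rx v\ \text{ iff }\ h(y)\Rx w,\qquad\qquad y\Rx^+v\ \text{ iff }\ h(y)\Rx^+w .
\]
Indeed, if $h(y)$ and $w$ lie in the same $Q_j$, all four statements hold by $(i)$ and $(ii)$. Otherwise the equivalences hold because the $Q_j$ are intervals.

If $\M,h(y)\models\Dx\psi$, then $h(y)\Rx w$, so $y\Rx v$ and $\N,y\models\Dx\psi$. Conversely, let $y\Rx z$ and $\N,z\models\psi$. Then $h(z)\Rx^+w$, so $z\Rx^+v$ and $y\Rx v$. Hence $h(y)\Rx w$, as required.
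\end{proof}

\subsection{Landmarks}
The \emph{boundary formulas} of $\varphi$ are $\top$, the formulas $\Diamond_\fF\psi$ and $\Diamond_\fF^+\psi$ for $\Diamond_\fF\psi\in\sub(\varphi)$, and the formulas $\neg\Diamond_\fP\psi$ and $\neg\Diamond_\fP^+\psi$ for $\Diamond_\fP\psi\in\sub(\varphi)$. In any model $\M$, their truth sets are closed under $R$-predecessors, and so form a chain. The classes of points that agree on all boundary formulas are therefore definable intervals, which we call \emph{zones}.

\begin{definition}
A pair $(\fX,\chi)$ is \emph{tracked} by $\varphi$ if $\Dx\chi\in\sub(\varphi)$, or $\fX=\fF$ and $\chi$ is a boundary formula. A set of \emph{landmarks} for $\varphi$ in $\M$ is a finite set containing an $\fX$-last $\chi$-point for every tracked $(\fX,\chi)$ with $\chi$ true somewhere in $\M$.
\end{definition}

At most $3|\varphi|+1$ landmarks are needed. Each zone is a final segment of the truth set of a boundary formula, so it has a landmark among its $\fF$-last points. Consequently, an interval without landmarks lies within one zone.

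\begin{lemma}\label{l:landmark}
Fix landmarks for $\varphi$ in $\M$. Let $\N$ be obtained from $\M$ by
\begin{itemize}
\item[--] replacing finitely many pairwise disjoint intervals without landmarks by models in which each point has the $\sig(\varphi)$-letter of some point of the replaced interval, and
\item[--] giving some of the remaining non-landmarks the $\sig(\varphi)$-letter of another point in the same zone.
\end{itemize}
Then each unaffected point satisfies the same subformulas of $\varphi$ in $\M$ and in $\N$.
\end{lemma}
\begin{proof}
A one-point zone consists of a landmark and is unaffected. Apply Lemma~\ref{l:replace} to the other zones, with $h$ sending each new or relabelled point to the point whose letter it copies. Let $\Dx\psi\in\sub(\varphi)$, and let such a zone $Z$ contain an $\fX$-last $\psi$-point. Then $Z$ contains a landmark $w$ that is an $\fX$-last $\psi$-point, and $\Dx^+\psi$ holds throughout $Z$. By~\eqref{e:last}, any $u\ne w$ in $Z$ satisfies $\Dx\psi$. So all points of $Z$ do, which is $(i)$. Thus $y\Rx w$ for all $y\in Z$. The same holds for the new points, as they replace intervals of $Z$ not containing $w$. So $v=w$ gives $(ii)$.
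\end{proof}

This already yields the lower bound; cf.~\cite{CKW}. A logic is \emph{tabular} if it is determined by finitely many finite frames.

\begin{theorem}\label{t:lower}
Let $L$ be any non-tabular linear logic. For every $k\ge1$, there are formulas of length $\mathcal O(k)$ that have an interpolant in $L$, but none with fewer than $(2^k-1)/3$ subformulas.
\end{theorem}
\begin{proof}
For a tuple $\bar q=q_1,\dots,q_k$ of variables, put
\[
\rho(\bar q)=\bigwedge_{j\le k}\bigl((p_j\to\Box q_j)\land(\neg p_j\to\Box\neg q_j)\bigr),\qquad
\eta(\bar q)=\Diamond\Bigl(s\land\bigwedge_{j\le k}(p_j\leftrightarrow q_j)\Bigr).
\]
Let $\varphi_1=\rho(\bar q)\land\eta(\bar q)$ and $\varphi_2=\rho(\bar q')\to\eta(\bar q')$, with $\bar q'$ fresh. Then $\bigvee_a(a\land\Diamond(a\land s))$ is an interpolant, where $a$ ranges over the $\{p_1,\dots,p_k\}$-letters.

The frames in the proof of Lemma~\ref{l:complete} determine $L$, and their internal sets separate points. As $L$ is not tabular, one of them has $2^{k+1}$ distinct points, each seeing the next. Partition it into internal sets containing one of these points each. Label the first $2^k$ sets with the letters $a\land\neg s$ and the others with the letters $a\land s$. In the resulting model $\M$, there is, for each $a$, a point $x_a\models a\land\neg s\land\Diamond(a\land s)$.

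Suppose $\iota$ is an interpolant with $3|\iota|+1<2^k$. Choose at most $3|\iota|+1$ landmarks for $\iota$ in $\M$, and $a$ such that no landmark has the letter $a\land s$. Give each point with this letter the letter of a fixed landmark in its zone. We obtain a model $\N$ on the same frame, in which $a\land s$ is true nowhere. By Lemma~\ref{l:landmark}, $\iota$ has the same value at $x_a$ in $\M$ and $\N$. Now let $\bar q$ and $\bar q'$ take everywhere the values that $a$ gives to $\bar p$. Then $\M,x_a\models\varphi_1$ and $\N,x_a\not\models\varphi_2$, a contradiction.
\end{proof}

\subsection{Preserving an axiom}
Fix a formula $\alpha$ and put
\[
c=|\alpha|+1,\qquad r=2c^3 .
\]
Write $\fr G\sqsubseteq\fr H$ if $\fr A\lhd\fr H\lhd\fr B\models\alpha$ implies $\fr A\lhd\fr G\lhd\fr B\models\alpha$, for all possibly empty frames $\fr A$ and $\fr B$. This relation is a preorder compatible with $\lhd$.

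\begin{lemma}\label{l:safe}
Let $\fr G$ and $\fr H$ be non-empty frames. Then
\begin{itemize}
\item[$(a)$] $\circ\sqsubseteq\fr H$ if $\fr H$ is $\fX$-open for all $\fX\in D$;
\item[$(b)$] $\fr G^k\sqsubseteq\fr G^c$ for all $k\ge c$;
\item[$(c)$] $\bullet^{2c}\sqsubseteq\bullet^c\lhd\fr H\lhd\bullet^c$;
\item[$(d)$] $\fr T\sqsubseteq\fr H\lhd\bullet^c$, provided that, in the temporal case, $\fr H$ is $\fP$-open. In the temporal case, the mirror image of this statement holds as well.
\end{itemize}
\end{lemma}
\begin{proof}
Take a model refuting $\alpha$ on the left-hand frame, placed between some $\fr A$ and $\fr B$. Select a point refuting $\alpha$ and, for each $\Dx\psi\in\sub(\alpha)$, an $\fX$-last $\psi$-point if there is one. Fewer than $c$ points are selected. For an interval without selected points, the conditions of Lemma~\ref{l:replace} are vacuous. We use that lemma to refute $\alpha$ on the right-hand frame. The map $h$ will be constant on each inserted frame, so the valuation will be internal, and its range will contain a point refuting $\alpha$.

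$(a)$ Replace $\circ$ by $\fr H$. Condition $(i)$ holds by reflexivity. For $(ii)$, take an $\fX$-last point of $\fr H$, which is reflexive.

$(b)$ Delete $k-c$ copies of $\fr G$ without selected points.

$(c)$ Choose an unselected point $u$ of $\bullet^{2c}$ and delete the other unselected ones. This leaves $j<c$ points before $u$ and $j'<c$ after it. Replace $u$ by $\bullet^{c-j}\lhd\fr H\lhd\bullet^{c-j'}$.

$(d)$ In $\fr T$, each subformula of $\alpha$ defines a finite set of irreflexive points or the complement of one. So there is an irreflexive $u$ such that all points from $\circ$ to the immediate successor of $u$ in $\fr T$, inclusive, satisfy the same subformulas. Let $Q$ be the interval from $\circ$ to $u$. Delete the unselected points of $\fr T$ after $u$, leaving $j<c$ points there, and replace $Q$ by $\fr H\lhd\bullet^{c-j}$. The interval $Q$ contains no $\fF$-last $\psi$-point with $\psi\in\sub(\alpha)$. If it contains a $\fP$-last one, then $\psi$ holds at $\circ$, which gives $(i)$, and a $\fP$-last point of $\fr H$ gives $(ii)$.
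\end{proof}

We now attach to every frame a standard frame that can stand in for it and depends on very little information.

\begin{definition}\label{d:shape}
Given a non-empty frame $\fr H$, remove its $\fF$-last point as long as there is an irreflexive one, but at most $c$ times. In the temporal case, then do the same with the $\fP$-last points of what is left. This gives $\fr H=\bullet^j\lhd\fr H'\lhd\bullet^{j'}$ with $j,j'\le c$, and $j=0$ in the modal case. The \emph{shape} of $\fr H$ consists of $j$, $j'$ and the information whether $\fr H'$ is empty. The \emph{substitute} $\fr H^*$ is $\bullet^{j+j'}$ if $\fr H'$ is empty, and otherwise
\[
\fr H^*=\begin{cases}
\bullet^j\lhd\circ\lhd\bullet^{j'}&\text{if $j,j'<c$,}\\
\bullet^j\lhd\fr T&\text{if $j<c=j'$,}\\
\fr T^-\lhd\bullet^{j'}&\text{if $j'<c=j$,}\\
\bullet^{2c}&\text{if $j=j'=c$.}
\end{cases}
\]
\end{definition}

A non-empty $\fr H'$ is $\fF$-open if $j'<c$ and, in the temporal case, $\fP$-open if $j<c$. So Lemma~\ref{l:safe} gives
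\begin{equation}\label{e:subst}
\fr H^*\sqsubseteq\fr H,\qquad\text{and $\fr H^*$ depends only on the shape of $\fr H$.}
\end{equation}
A sum of $r$ frames can moreover be stretched at will.

\begin{lemma}\label{l:stretch}
For any non-empty frames $\fr H_1,\dots,\fr H_r$ and any $k$, there is a frame $\fr E\sqsubseteq\fr H_1\lhd\dots\lhd\fr H_r$ with at least $k$ internal one-point clusters that depends only on $k$ and the shapes of the $\fr H_j$.
\end{lemma}
\begin{proof}
We may assume $k\ge c$. By~\eqref{e:subst}, it suffices to find $\fr E\sqsubseteq\fr E_0$, where $\fr E_0=\fr H_1^*\lhd\dots\lhd\fr H_r^*$. If $\fr E_0$ contains a tadpole or its mirror image, take $\fr E=\fr E_0$. Otherwise $\fr E_0$ is a finite word over $\{\bullet,\circ\}$ of length at least $2c^3$. If it has a factor $\bullet^c$, replace that factor by $\bullet^k$, using Lemma~\ref{l:safe}$(b)$.

In the remaining case, $\circ$ occurs at least $2c^2$ times. So there are at least $c^2$ runs of $\bullet$ between consecutive occurrences of $\circ$, with lengths in $\{0,\dots,c-1\}$. Some length $j$ occurs $c$ times. Hence $\fr E_0$ has a factor
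\[
\fr G_0\lhd\bullet^j\lhd\fr G_1\lhd\bullet^j\lhd\dots\lhd\bullet^j\lhd\fr G_c
\]
in which each of $\fr G_0,\dots,\fr G_c$ begins and ends with $\circ$. By Lemma~\ref{l:safe}$(a)$, we can replace it by $(\circ\lhd\bullet^j)^c\lhd\circ$, and then, by $(b)$, by $(\circ\lhd\bullet^j)^k\lhd\circ$.
\end{proof}

\section{Interpolants in finitely axiomatisable linear logics}\label{s:main}

Throughout this section, $L=B\oplus\alpha$ is fixed, and implicit constants depend on $\alpha$. Given $\varphi_1$ and $\varphi_2$, we put $\sigma=\sig(\varphi_1)\cap\sig(\varphi_2)$ and $n=|\varphi_1|+|\varphi_2|$. In \S\ref{ss:results}, we state the main results and derive them from Theorem~\ref{t:inter}, which is proved in \S\ref{ss:proc} and \S\ref{ss:rebuild}.

\subsection{The main results}\label{ss:results}

\begin{theorem}\label{t:conp}
The IEP is \coNP-complete for every consistent finitely axiomatisable normal extension $L$ of $\Lin$ or of $\KFT$.
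\end{theorem}

\begin{theorem}\label{t:construct}
Let $L$ be a finitely axiomatisable normal extension of $\Lin$ or of $\KFT$. If $\varphi_1$ and $\varphi_2$ have an interpolant in $L$, then they have one of modal depth $\mathcal O(n)$ and length $2^{\mathcal O(n^2\log n)}$. It can be output using polynomial working space, and so in exponential time.
\end{theorem}

Call a pair of pointed models $\M_1,x_1$ and $\M_2,x_2$ \emph{admissible} if both are based on frames for $L$, $\M_1,x_1\models\varphi_1$ and $\M_2,x_2\models\neg\varphi_2$. An \emph{interrogator} is a deterministic algorithm with input $\varphi_1,\varphi_2$ that can ask questions of the form `is $\chi$ true at $x_i$ in $\M_i$?'. It writes formulas as dags.

\begin{theorem}\label{t:inter}
There is an interrogator that, on every admissible pair, runs in polynomial time, asks $\mathcal O(n^2\log n)$ questions, and then either
\begin{itemize}
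\item[--] returns a $\sigma$-formula of modal depth $\mathcal O(n)$ and length $2^{\mathcal O(n\log n)}$ that, according to the answers received, is true at $x_1$ and false at $x_2$, or
\item[--] gives up.
\end{itemize}
If it gives up on some admissible pair, then $\varphi_1$ and $\varphi_2$ have no interpolant in $L$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:conp} and~\ref{t:construct}]
A \emph{history} $\tau$ is a sequence of answers given to the interrogator. Let $\gamma_1(\tau)$ be the conjunction of $\varphi_1$ and the formulas asked about $\M_1$, each negated if the answer was `no'. Define $\gamma_2(\tau)$ in the same way from $\neg\varphi_2$ and $\M_2$. Call $\tau$ \emph{real} if both $\gamma_i(\tau)$ are $L$-consistent. By Lemma~\ref{l:complete}, the real histories are exactly those occurring on admissible pairs.

Suppose no real history ends in giving up. For every $\tau$ that is empty or extends a real history by one answer, we define a $\sigma$-formula $\iota_\tau$ with
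\[
\gamma_1(\tau)\to\iota_\tau\in L\quad\text{and}\quad\gamma_2(\tau)\to\neg\iota_\tau\in L .
\]
If $\gamma_1(\tau)$ is $L$-inconsistent, let $\iota_\tau=\bot$. Otherwise, if $\gamma_2(\tau)$ is $L$-inconsistent, let $\iota_\tau=\top$. Now let $\tau$ be real. If the interrogator returns a formula after $\tau$, this formula is $\iota_\tau$. If it asks a question, let $\tau'$ and $\tau''$ be the two extensions of $\tau$. Put $\iota_\tau=\iota_{\tau'}\lor\iota_{\tau''}$ if the question is about $\M_1$, and $\iota_\tau=\iota_{\tau'}\land\iota_{\tau''}$ if it is about $\M_2$. The two implications follow by induction from the leaves of the tree of histories. For the empty history, we obtain an interpolant.

Thus, $\varphi_1$ and $\varphi_2$ have no interpolant iff some real history ends in giving up. This condition is in \NP: guess a history, run the interrogator on it with a polynomial clock, and verify that both $\gamma_i(\tau)$ are $L$-consistent using Theorem~\ref{t:LW}. The IEP is \coNP-hard for consistent $L$, because $\top$ and a Boolean formula $\varphi$ have an interpolant iff $\varphi$ is a tautology.

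The interpolant just constructed is a Boolean combination of $2^{\mathcal O(n^2\log n)}$ constants and returned formulas, which gives the bounds on its depth and length. It can be printed by a depth-first traversal of the tree of histories. The traversal, the consistency tests and the unfolding of the dags need only polynomial space.
\end{proof}

\begin{remark}
In general, the bound on modal depth is optimal. In $\KFT$, an interpolant for $\Diamond^k\top$ and itself must distinguish the roots of $\bullet^k$ and $\bullet^{k+1}$, and so has depth at least $k$.
\end{remark}

\subsection{Partitioning two models simultaneously}\label{ss:proc}
To \emph{compare} a $\sigma$-formula $\theta$, the interrogator asks for its value in both models. If the values differ, it returns whichever of $\theta$, $\neg\theta$ is true at $x_1$, and stops. We describe the run under the assumption that this never happens. We identify a $\sigma$-formula $J$ with the two sets it defines, and test whether $J$ is empty by comparing $\E J$. So the outcome of each such test is valid in both models.

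\smallskip\noindent
\textbf{Step 1: landmarks.} For $i=1,2$ and each $(\fX,\chi)$ tracked by $\varphi_i$, ask whether $\chi$ is true somewhere in $\M_i$. If so, find the $\sigma$-letter of an $\fX$-last $\chi$-point, one literal at a time. This takes $|\sigma|$ questions, since some $\fX$-last $\chi$-point satisfies $\lambda$ iff $\E(\chi\land\neg\Dx^+(\chi\land\lambda))$ is false at $x_i$. We fix such a point as a landmark for $\varphi_i$ in $\M_i$. We also make $x_i$ a landmark, and compare all variables in $\sigma$. Let $m\le 3n+4$ be the total number of landmarks in the two models, and $\Lambda$ the set of their $\sigma$-letters.

A $\sigma$-formula $J$ defining an interval in both models is \emph{quiet} if it contains no landmark in either model. This can be tested with one question to each model. Indeed, $J$ contains the $\fX$-last $\chi$-points iff $\E(J\land\chi)\land\neg\E(\chi\land\neg\Dx^+J)$ is true at $x_i$, and it contains $x_i$ iff $J$ is true at $x_i$.

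\smallskip\noindent
\textbf{Step 2: splitting.} Call $\Split(\top,\Lambda)$. In every call $\Split(I,\Delta)$, the $\sigma$-formula $I$ defines a non-empty interval in both models, and $\Delta\subseteq\Lambda$ contains every letter of $\Lambda$ that occurs in $I$ in either model. The call partitions $I$ into intervals called \emph{pieces}. If $I$ is quiet, it is a piece. Otherwise $\Delta\ne\emptyset$, and we proceed as follows.

\smallskip
\textbf{(trim)} Put $K:=I$. First for $\fX=\fF$ and then, in the temporal case, for $\fX=\fP$, run the following loop. Let
\[
K'=K\land\bigwedge_{a\in\Delta}\Dx(K\land a),\qquad S=K\land\neg K' .
\]
If $S$ is empty, leave the loop. Otherwise call $S$ an \emph{$\fX$-slice} and put $K:=K'$. Leave the loop if $K$ is now empty, or if the last $r$ of the $\fX$-slices cut from $I$ are all quiet. In the latter case, their union is the \emph{$\fX$-margin}.

\smallskip
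\textbf{(core)} If $K$ is non-empty at the end, then $K$ together with its margins is a piece, called a \emph{core} with \emph{centre} $K$.

\smallskip
\textbf{(recur)} Consider each $\fX$-slice $S$ that is not part of the core. If $S$ is quiet, it is a piece. Otherwise, find $a\in\Delta$ such that $S\land\Dx(S\land a)$ is empty. If $S\land a$ is non-empty, it is a piece, called a \emph{point piece}. If $S\land\neg a$ is non-empty, call $\Split(S\land\neg a,\Delta\setminus\{a\})$.

\smallskip
Let us check that this makes sense. With respect to $\Rx$, the set $K'$ is an initial segment of $K$ and $S$ is a final one. So both are intervals, and $S\land\bigwedge_{a\in\Delta}\Dx(S\land a)$ is empty. The sets $\Dx(S\land a)$ form a chain. Hence the letter $a$ in \textbf{(recur)} exists, and it can be found with $\mathcal O(\log m)$ tests by repeatedly halving $\Delta$. A point of $S\land a$ has no $\Rx$-predecessor in $S$. So it is irreflexive, unique, and comes $\Rx$-first in $S$. Thus $S\land\neg a$ is an interval, and the recursive call is legitimate. The pieces occur in the same order in both models, and the interrogator knows this order.

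\smallskip\noindent
\textbf{Step 3: gaps.} Test which pieces are quiet, and merge each maximal run of consecutive quiet pieces into one interval, called a \emph{gap}. At most $m$ point pieces and cores remain, separated by at most $m+1$ gaps. Compare the formulas defining these point pieces and the centres of these cores. Determine the shape of each gap, and of each slice in a margin of these cores. This takes $\mathcal O(c)$ tests each: an interval $J$ has an irreflexive $\fX$-last point iff $J\land\neg\Dx J$ is non-empty, and removing that point leaves $J\land\Dx J$. For each gap, use $|\sigma|$ tests to find a $\sigma$-letter that occurs in it in both models. Then give up.

\begin{lemma}\label{l:bounds}
The interrogator meets the bounds of Theorem~\ref{t:inter}.
\end{lemma}
\begin{proof}
Consider the tree of calls with non-quiet $I$. It has at most $m$ leaves, since their intervals are pairwise disjoint. A branch contains at most $m$ calls, since $\Delta$ shrinks and stays non-empty.

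A call that cuts $\ell$ non-quiet slices cuts at most $(\ell+2)r$ slices in all, because $r$ consecutive quiet slices end a loop. Let $\ell_1,\ell_2,\dots$ be these numbers along a branch. All but at most one of the non-quiet slices of a call are disjoint from the later calls on the branch, and each contains a landmark. So $\sum_j(\ell_j-1)\le m$. Therefore at most $4mr$ slices are cut along a branch, and at most $4m^2r$ altogether.

Step~2 needs $\mathcal O(\log m)$ questions per slice and $\mathcal O(1)$ more per call. Steps~1 and~3 need $\mathcal O(n^2)$ questions. Every new formula adds polynomially many nodes to the dag built so far, so the running time is polynomial. Along a branch, cutting a slice raises the modal depth by one and multiplies the length by $\mathcal O(n^2)$. So the formulas defining pieces have depth $\mathcal O(n)$ and length $2^{\mathcal O(n\log n)}$. Forming gaps and tests preserves these bounds, which therefore hold for all compared formulas.
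\end{proof}

The next lemma records what we need to know about cores.

\begin{lemma}\label{l:margin}
Let $K$ be the centre of the core produced by $\Split(I,\Delta)$, and let $\fX\in D$. In both models,
\begin{itemize}
\item[$(a)$] if there is an $\fX$-margin, it contains all letters of $\Delta$;
\item[$(b)$] if there is none, every point of $K$ has $\Rx$-successors in $K$ with all letters of $\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Let $S_1$, $S_2$ be the first two slices of the margin, and $K_0$ the interval from which $S_1$ was cut. Any $u\in S_2$ belongs to $K_0'$, so it has $\Rx$-successors in $K_0$ with all letters of $\Delta$. They lie in $S_1\cup S_2$, which is an $\Rx$-final segment of $K_0$.

$(b)$ The loop for $\fX$ ended with $K'=K$, which is the claim at that moment. If $\fX=\fF$, the loop for $\fP$ only passes to a final segment of $K$, which preserves the claim.
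\end{proof}

\subsection{Making the models indistinguishable}\label{ss:rebuild}
The following lemma completes the proof of Theorem~\ref{t:inter}, as it shows that no $\sigma$-formula, whatever its modal depth, is an interpolant.

\begin{lemma}\label{l:rebuild}
Suppose the interrogator gives up on an admissible pair. Then, for every $d$, there are models $\N_1,x_1\models\varphi_1$ and $\N_2,x_2\models\neg\varphi_2$, based on frames for $L$, such that $x_1$ and $x_2$ agree on all $\sigma$-formulas of modal depth at most $d$.
\end{lemma}
\begin{proof}
After Step~3, both models are partitioned into definable point pieces, gaps and cores, occurring in the same order. We obtain $\N_i$ from $\M_i$ by modifying these parts so that corresponding parts become $d$-linked.

\smallskip
\emph{Point pieces} are kept. In both models, such a piece is one irreflexive point with the same $\sigma$-letter.

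\smallskip
\emph{Gaps.} A gap has the same shape in both models, and hence the same substitute. Put this substitute in its place. In $\N_i$, give all the new points the $\sig(\varphi_i)$-letter of one point of the gap in $\M_i$ that has the $\sigma$-letter found in Step~3. The identity relations form a $d$-link.

\smallskip
\emph{Cores.} Consider the core with centre $K$ produced by $\Split(I,\Delta)$. We make two changes.

First, replace each margin by the frame $\fr E$ that Lemma~\ref{l:stretch} provides for its $r$ slices and $k=(d+1)|\Delta|$. This frame is the same for both models. Label $k$ of its internal one-point clusters, from left to right, with a list of the letters of $\Delta$ repeated $d+1$ times. Label all its other points with one fixed letter of $\Delta$. In $\N_i$, extend each of these $\sigma$-letters to the $\sig(\varphi_i)$-letter of a point of the old margin, which is possible by Lemma~\ref{l:margin}$(a)$.

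Second, we remove from $K$ the $\sigma$-letters outside $\Delta$. Points with such letters are not landmarks, by the condition on $\Delta$. We claim that every zone $Z$ of $\M_i$ for $\varphi_i$ that meets $K$ contains a point with a $\sigma$-letter in $\Delta$. Let $w$ be a landmark that is $\fF$-last in $Z$. If $w\in I$, then $w$ is such a point. Otherwise $w$ lies after $I$, so $Z$ contains all points of $I$ seen from any $u\in Z\cap K$. By Lemma~\ref{l:margin}, these have all letters of $\Delta$, and the claim follows. Fix one such point in $Z$, and copy its $\sig(\varphi_i)$-letter to all points of $Z\cap K$ whose $\sigma$-letter is not in $\Delta$.

Now the core uses only $\sigma$-letters from $\Delta$, and every point of $K$ is $d$-rich within the core. This is due to the new $\fX$-margin if there is one, and to Lemma~\ref{l:margin}$(b)$ otherwise. If there is no $\fF$-margin, $K$ contains all letters of $\Delta$. If there is one, we count its initial part, up to the end of the first copy of the list, as belonging to the centre. The enlarged centre contains all letters of $\Delta$, and its points are still $d$-rich. So Lemma~\ref{l:core} gives a $d$-link between the two cores that relates any points of the two centres with the same $\sigma$-letter.

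\smallskip
It remains to check the claims of the lemma. The frame of $\N_i$ arises from that of $\M_i$ by finitely many replacements justified by~\eqref{e:subst} and Lemma~\ref{l:stretch}. So it validates $\alpha$ and, being linear, it is a frame for $L$. All the new valuations are internal.

Gaps and margins contain no landmarks. So the changes made are those allowed in Lemma~\ref{l:landmark}, and they do not affect the landmark $x_i$. Hence $\N_1,x_1\models\varphi_1$ and $\N_2,x_2\models\neg\varphi_2$.

Finally, the union of the links is a $d$-link between $\N_1$ and $\N_2$. Being a landmark, $x_1$ lies in a point piece or in the centre of a core. By the comparisons in Step~3, $x_2$ lies in the corresponding one, and by Step~1 it has the same $\sigma$-letter as $x_1$. Thus $x_1Z_dx_2$.
\end{proof}

\section{Beyond finite axiomatisability}\label{s:undec}

Theorem~\ref{t:conp} might suggest that, in linear logics, the IEP is never harder than validity. This is false. The formulas used below adapt those of~\cite[Example~3.6]{KWZ}. In this section, frames are finite transitive Kripke frames, not necessarily linear.

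\begin{theorem}\label{t:undec}
Each of $\KFT$, $\Lin$ and $\GL$ has a normal extension $L$ with the finite model property such that $L$ is \coNP-complete and the IEP for $L$ is undecidable.
\end{theorem}
\begin{proof}
Take a standard enumeration $T_1,T_2,\dots$ of Turing machines, run on the empty input, such that halting of $T_e$ within $k$ steps is decidable in time polynomial in $e+k$. Let $\fr D$ be $\circ$ for $\KFT$ and $\Lin$, and a pair of incomparable irreflexive points for $\GL$. Put
\[
\fr F_{k,e}=\bullet^k\lhd\fr D\lhd\bullet^e\qquad(k\ge0,\ e\ge1).
\]
Let $\mathcal C$ consist of those $\fr F_{k,e}$ for which $T_e$ does not halt within $k$ steps. Let $L$ be the logic of $\mathcal C$ in the appropriate language. It is consistent, and so \coNP-hard, and it extends the given logic.

\smallskip
\emph{$L$ is in \coNP.} Let $\chi$ be satisfied in a model on $\fr F_{k,e}$, and let $N=|\chi|$. In each of the chains $\bullet^k$ and $\bullet^e$, at most $2N$ points are the first or the last in that chain to satisfy some subformula of $\chi$. By induction on subformulas, the other points of the chains can be deleted or duplicated without changing any truth values. So $k$ can be reduced to at most $2N$, and any $e>2N$ can be changed to any other $e'>2N$. Also, $\mathcal C$ is closed under decreasing $k$, and infinitely many machines never halt. It follows that $\chi$ is $L$-consistent iff it is satisfiable in some $\fr F_{k,e}$ with $k\le2N$ such that either $e=2N+1$, or $e\le 2N$ and $\fr F_{k,e}\in\mathcal C$. This condition is in \NP.

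\smallskip
\emph{The reduction.} Let $\delta_j=\Diamond^j\top\land\neg\Diamond^{j+1}\top$, and
\[
\varepsilon_e=\begin{cases}
\Diamond\delta_{e-1}\land\neg\Diamond^+\delta_e&\text{if $\fr D=\circ$,}\\
\Diamond(\delta_e\land s)\land\Diamond(\delta_e\land\neg s)&\text{otherwise.}
\end{cases}
\]
If $\varepsilon_e$ is true at a point of a model on $\fr F_{k,e'}$, then $e'=e$ and this point is comparable with all others. Conversely, $\varepsilon_e$ holds throughout the part $\bullet^k$ of $\fr F_{k,e}$ if $s$ is true at exactly one point of $\fr D$. Put
\begin{align*}
\varphi_1&=\Diamond(p\land q_1\land\varepsilon_e)\land\Box(\neg p\to\Box\neg q_1),\\
\varphi_2&=\neg\bigl[\Diamond(\neg p\land q_2\land\varepsilon_e)\land\Box(p\to\Box\neg q_2)\bigr],
\end{align*}
and let $\sigma$ be the set of shared variables. We show that $\varphi_1$ and $\varphi_2$ have an interpolant in $L$ iff $T_e$ halts.

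Suppose $T_e$ halts. Then $\varphi_1$ and $\neg\varphi_2$ are satisfiable in only finitely many frames of $\mathcal C$. So it suffices to show that any $\M_1,x_1\models\varphi_1$ and $\M_2,x_2\models\neg\varphi_2$ based on these frames are distinguished by a $\sigma$-formula. A Boolean combination of finitely many such formulas is then an interpolant. Assume that $x_1\equiv x_2$, where $\equiv$ is agreement on all $\sigma$-formulas. As the models are finite, $\equiv$ is a bisimulation. Let $y_i$ be a successor of $x_i$ witnessing the first conjunct of $\varphi_1$ or $\neg\varphi_2$, respectively. Some successor $z_1$ of $x_1$ satisfies $z_1\equiv y_2$. Since $z_1\models\neg p$, it differs from $y_1$ and, by the second conjunct of $\varphi_1$, does not see $y_1$. So $y_1Rz_1$. Symmetrically, $y_2Rz_2$ for some $z_2\equiv y_1$. Thus every point equivalent to $y_1$ sees one equivalent to $y_2$, and vice versa. This gives an infinite path along which $p$ and $\neg p$ alternate, which is impossible in a finite transitive frame whose clusters are singletons.

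Suppose $T_e$ does not halt, and fix $d$. Let $\fr U$ be the chain $\bullet^{2d}$ labelled alternately with $p$ and $\neg p$. Let $\fr K_1$ and $\fr K_2$ be $\bullet^3$ labelled with $p,p,\neg p$ and $p,\neg p,p$, respectively. Consider the models
\[
\N_i=\fr U\lhd\fr K_i\lhd\fr U\lhd\fr D\lhd\bullet^e,\qquad i=1,2,
\]
on $\fr F_{4d+3,e}\in\mathcal C$. In them, $p$ is false on the last two summands, $s$ is true only at one fixed point of $\fr D$, and $q_i$ is true only at the second point of $\fr K_i$. Let $x_i$ be the first point of $\fr K_i$. Then $\N_1,x_1\models\varphi_1$ and $\N_2,x_2\models\neg\varphi_2$. Lemma~\ref{l:core} for the first three summands, together with the identity on the others, gives a $d$-link with $x_1Z_dx_2$. As $d$ was arbitrary, there is no interpolant.
\end{proof}

For these logics, no computable function bounds the length of shortest interpolants, since otherwise exhaustive search would decide the IEP. So Theorem~\ref{t:construct} also fails for them.

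\section{Outlook and open problems}

For finitely axiomatisable logics with linear frames, with or without past operators, deciding whether an interpolant exists is no harder than deciding validity, and interpolants can be constructed in exponential time. Two questions remain close to these results.

\begin{description}
\item[Q1] What is the exact exponent? For non-tabular finitely axiomatisable linear logics, Theorems~\ref{t:lower} and~\ref{t:construct} place the worst-case size of interpolants between $2^{\Omega(n)}$ and $2^{\mathcal O(n^2\log n)}$. We have not closed this gap.
\item[Q2] Is there a decidable \emph{finitely axiomatisable} modal logic with an undecidable IEP? By Theorem~\ref{t:conp}, it cannot contain $\KFT$.
\end{description}

\end{document}
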